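\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\V}{\mathbf{V}}
\newcommand{\iso}{[\omega]^{\omega}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\QED}{\hfill\rule{6pt}{6pt}\par\medskip}
\newcommand{\Proof}{\noindent\textsc{Proof}\quad}
\newcommand{\ClaimProof}{\noindent\emph{Proof of Claim:}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{mainclaim}[claim]{Main Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Basic Definitions}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Separating the $S_k$-localizations\\ by a $\sigma$-centered forcing}
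\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Preliminaries}
One way to compare a model of set theory with its extension is to ask how
much the smaller model can tell about the reals of the larger one. For
functions from $\omega$ to $\omega$ the classical answers involve domination
and slaloms (see \cite{Ba}). For infinite subsets of $\omega$,
Ros{\l}anowski and Shelah \cite{RoSh} proposed to cut $\omega$ into finite
pieces in the ground model and to look at how a new set is distributed among
the pieces. This note concerns the hierarchy which arises when the pieces are
intervals.

For $Y\in\iso$ with increasing enumeration $\mu_Y$, the sets
\[I^Y_m=[\mu_Y(m),\mu_Y(m+1))\qquad(m\in\omega)\]
will be called the \emph{$Y$-intervals}.

\begin{definition}[{\cite[\S2]{RoSh}}]
Let $k>0$ and $X,Y\in\iso$.
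\begin{enumerate}
\item An integer $m$ is a \emph{$k$-witness} for $(X,Y)$ if each of the
intervals $I^Y_m,\ldots,I^Y_{m+k-1}$ contains at least two points of $X$. If
there are infinitely many $k$-witnesses, we write $(X,Y)\in S_k$ and say that
\emph{$Y$ $S_k$-localizes $X$}.
\item An extension $\V\subseteq\V'$ of transitive models of ZFC has the
\emph{$S_k$-localization property} if every member of $\iso\cap\V'$ is
$S_k$-localized by a member of $\iso\cap\V$. A forcing notion has this
property if all its generic extensions do.
\end{enumerate}
\end{definition}

The $S_1$-localization amounts to adding no dominating real. The properties
become stronger as $k$ grows, and all of them hold when the old reals are
dominating or nonmeager \cite[2.1, 2.2]{RoSh}. The main result of
\cite{RoSh} says that the hierarchy is strict.

\begin{theorem}[Ros{\l}anowski and Shelah, {\cite[Theorem 2.4]{RoSh}}]
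\label{old}
If $k>0$, then some forcing notion has the $S_k$-localization property and
lacks the $S_{k+1}$-localization property.
\end{theorem}

Their forcing is built from creatures, which are finite trees carrying norms,
and is related to those of \cite{Sh84} and \cite{BsSh}. The proof uses a
fusion argument, a pruning lemma for creatures, a halving operation and the
construction of a norm from a name. To separate the corresponding cardinal
coefficients $\dd(S_k)$ they iterate with countable support and apply a
preservation theorem from \cite[Ch.~XVIII]{Sh98}. We know of no other proof
for general $k$. (For $k=1$ it is enough to add an unsplit real without
adding a dominating one, as in \cite{Sh84}.) The coefficient $\dd(S_2)$
reappears as $\bb_2$ in \cite[Definition 4.6]{HMR}. Relations which look at
one interval at a time are studied in \cite{CaMa}, and they lead back to
$\bb$ and $\dd$.

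We show that the obvious $\sigma$-centered forcing for destroying the
$S_{k+1}$-localization already proves Theorem~\ref{old}. A condition consists
of a finite set and finitely many promises, each saying that the generic set
will not meet $k+1$ consecutive $Y$-intervals. By compactness we can force two
points of a given name into a prescribed long interval, at the cost of raising
a certain rank of the condition by at most one. Starting from rank $0$ we may
do this $k$ times, and this gives the $S_k$-localization.

Several ingredients are borrowed. Compactness of a space of promises is
Miller's tool for showing that the eventually different forcing adds no
dominating real \cite{Mi}; abstract versions are the height functions of
Brendle and Judah \cite{BrJu} and the Fr\'echet-linked sets of Mej\'{\i}a
\cite{Me}. Ros{\l}anowski and Shelah use it themselves, for a different
relation, in \cite[Example 1.11]{RoSh}, and that example is the closest model
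for our forcing. Limits of promises which degenerate to finite objects occur
in Brendle's work on constant prediction \cite{Br03}. Replacing a name by a
set of successive bounds is also a step of the original proof. What we add is
the rank, which counts how many times the compactness argument can be
repeated.

Section 1 contains the proof of Theorem~\ref{old}. In Section 2 we iterate
with finite support and recover the consistency of $\dd(S_k)<\dd(S_{k+1})$.
Both sections use only basic facts about forcing.

\subsection{Notation}
As in \cite{RoSh}, $p\leq q$ means that $q$ is the \emph{stronger} condition.

\begin{notation}
\begin{enumerate}
\item An integer $n$ is identified with $\{0,\ldots,n-1\}$, and all intervals
are intervals of integers.
\item Sets $Y^M\subseteq\omega$ \emph{converge} to $Y\subseteq\omega$ if for
each $l$ we have $Y^M\cap[0,l]=Y\cap[0,l]$ for all sufficiently large $M$. By
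compactness of $2^\omega$, every sequence of sets has a convergent
subsequence.
\item A forcing notion $\p$ is \emph{$S_k$-good} if for every $\p$-name
$\dot A$ for an infinite subset of $\omega$ there is $B\in\iso$ such that,
for all $Y\in\iso$,
\[(B,Y)\in S_k\quad\Longrightarrow\quad\forces_\p(\dot A,Y)\in S_k.\]
Here $B$ and $Y$ are in the ground model. This is the goodness of Judah and
Shelah \cite{JuSh}, in the form that suits $S_k$.
\end{enumerate}
\end{notation}

Every $B\in\iso$ is $S_k$-localized by $\{\mu_B(2n):n\in\omega\}$. Hence an
$S_k$-good forcing notion has the $S_k$-localization property.

\section{Between the $S_k$- and the $S_{k+1}$-localization}

In this section we prove the following strengthening of Theorem~\ref{old}.

\begin{theorem}
\label{main}
For each $k>0$ there is a $\sigma$-centered forcing notion $\q_k$ which is
$S_k$-good and does not have the $S_{k+1}$-localization property.
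\end{theorem}

\Proof We need two definitions, in which $Y\subseteq\omega$ is allowed to be
finite.
\begin{enumerate}
\item A \emph{$Y$-chain} is a nonempty finite set $c\subseteq\omega$ such that
$|Y\cap(x,x']|=1$ for any two successive elements $x<x'$ of $c$.

[For infinite $Y$, choosing one point from each of several consecutive
$Y$-intervals produces a $Y$-chain.]
\item A $Y$-chain $c\subseteq n$ is \emph{open at $n$} if
$|Y\cap(\max c,n]|\leq 1$.
\end{enumerate}
Whether a set $c\subseteq n$ is a $Y$-chain, and whether it is open at $n$,
depends only on $Y\cap[0,n]$. Directly from the definitions we also get:
\begin{description}
\item[$(*)$] if $c$ is a $Y$-chain whose only element outside $n$ is
$\max c$, then $c\cap n$ is either empty or a $Y$-chain open at $n$.
\end{description}
Now we define $\q_k$.
\medskip

\noindent\textbf{Conditions} are triples $p=(u,n,F)$ such that
$u\subseteq n<\omega$, $F$ is a finite family of \emph{infinite} subsets of
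$\omega$, and for each $Y\in F$ every $Y$-chain included in $u$ has at most
$k$ elements.
\medskip

\noindent\textbf{The order:} $(u,n,F)\leq(v,l,H)$ if and only if $n\leq l$,
$v\cap n=u$ and $F\subseteq H$.
\medskip

\noindent The \emph{height} of $p=(u,n,F)$ is $\hgt(p)=\max\{n,|F|\}$. Its
\emph{rank} $\rk(p)$ is the largest size of a set $c\subseteq u$ which, for
some $Y\in F$, is a $Y$-chain open at $n$. If there is no such set, then
$\rk(p)=0$.

Finitely many conditions with the same $u$ and $n$ have an upper bound,
obtained by taking the union of their third coordinates. So $\q_k$ is
$\sigma$-centered. Also, if $(u,n,F)\in\q_k$ and $l$ is so large that
$|Y\cap[n,l]|\geq2$ for all $Y\in F$, then $(u,l,F)$ has rank $0$. Thus
\begin{description}
\item[$(**)$] every condition has extensions of rank $0$, with the second
coordinate as large as we wish.
\end{description}

\begin{claim}
\label{fails}
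Let $\dot W$ name the union of the first coordinates of the conditions in the
generic filter. It is forced that $\dot W$ is infinite and that, for every
$Y\in\iso\cap\V$ and all sufficiently large $m$, the set $\dot W$ is disjoint
from one of $I^Y_m,\ldots,I^Y_{m+k}$. In particular, no $Y\in\V$
$S_{k+1}$-localizes $\dot W$.
\end{claim}

\ClaimProof If $(u,n,F)$ has rank $0$ and $Y\in F$, then by $(*)$ the only
$Y$-chain in $u\cup\{n\}$ containing $n$ is $\{n\}$. So
$(u\cup\{n\},n+1,F)$ is a condition. Together with $(**)$ this shows that
$\dot W$ is forced to be infinite.

Given $Y\in\iso$ and a condition $(u,n,F)$, let $Z=Y\setminus n$. The
$Z$-chains included in $u$ are singletons, so $(u,n,F\cup\{Z\})$ is a
condition. It forces that $\dot W$ includes no $Z$-chain with $k+1$ elements.
For $m\geq n$ the intervals $I^Y_m,\ldots,I^Y_{m+k}$ are consecutive
$Z$-intervals, so this condition forces that $\dot W$ misses one of them.
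\medskip

For the rest of the proof fix a $\q_k$-name $\dot A$ for an infinite subset
of $\omega$.

\begin{mainclaim}
\label{step}
For every $N\in\omega$ there is $M>N$ such that each condition $p$ with
$\hgt(p)\leq N$ and $\rk(p)<k$ has an extension $r$ satisfying
\[\hgt(r)\leq M,\qquad\rk(r)\leq\rk(p)+1,\qquad
r\forces|\dot A\cap[N,M)|\geq2.\]
\end{mainclaim}

\noindent\emph{Proof of Main Claim:}\quad Otherwise, for each $M>N$ choose a
condition $p_M$ which shows that $M$ does not work. The heights of these
conditions are at most $N$. So, restricting $M$ to a suitable infinite set,
we may assume that
\[p_M=(u,n,\{Y^M_i:i<e\})\quad\text{and}\quad\rk(p_M)=j<k,\]
where $u,n,e,j$ do not depend on $M$, and that for each $i<e$ the sets
$Y^M_i$ converge to a set $Y_i\subseteq\omega$.

Some of the limits may be finite. Choose $n'\geq n$ such that $Y_i\subseteq n'$
for every finite $Y_i$, and let $F$ consist of the infinite $Y_i$. Since
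$Y_i\cap[0,n]=Y^M_i\cap[0,n]$ for large $M$, the triple $(u,n',F)$ is a
condition. Using $(**)$, find $L\in\omega$ and $q=(v,l,H)\geq(u,n',F)$ such
that
\[q\forces|\dot A\cap[N,L)|\geq2\quad\text{and}\quad\rk(q)=0.\]
Now fix $M\geq\max\{L,\,l,\,|H|+e\}$ in our infinite set, so large that
$Y^M_i\cap[0,l]=Y_i\cap[0,l]$ for all $i<e$, and put
\[r=(v,\,l,\,H\cup\{Y^M_i:i<e\}).\]
It is enough to show that $r$ is a condition of rank at most $j+1$. For then
$r$ extends both $p_M$ and $q$, and $\hgt(r)\leq M$, which contradicts the
choice of $p_M$.

The members of $H$ cause no trouble, as $q$ is a condition of rank $0$. So
let $Z=Y^M_i$ and let $c\subseteq v$ be a $Z$-chain. We have to check that
$|c|\leq k$, and that $|c|\leq j+1$ if $c$ is open at $l$.
\smallskip

\emph{Case 1:} $Y_i$ is infinite.

Then $Y_i\in H$, and $Z$ agrees with $Y_i$ on $[0,l]$. Since $q$ is a
condition of rank $0$, we have $|c|\leq k$ and $c$ is not open at $l$.
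\smallskip

\emph{Case 2:} $Y_i$ is finite.

Then $Z\cap[n',l]=\emptyset$, while $v\setminus u\subseteq[n',l)$. Hence $c$
has at most one element outside $u$. If it has one, that element is $\max c$,
and $(*)$ gives $|c\cap n|\leq\rk(p_M)=j$. So $|c|\leq j+1\leq k$. If it has
none, then $|c|\leq k$ because $p_M$ is a condition. If in addition $c$ is
open at $l$, then it is open at $n$, and so $|c|\leq j$.

\begin{claim}
\label{good}
There is $B\in\iso$ such that $\forces(\dot A,Y)\in S_k$ whenever
$(B,Y)\in S_k$.
\end{claim}

\ClaimProof Let $N_0=0$, let $N_{t+1}$ be an integer $M$ given by \ref{step}
for $N=N_t$, and put $B=\{N_t:t\in\omega\}$. Suppose that $(B,Y)\in S_k$. Let
$p_0$ be any condition of rank $0$, and let $m\geq\hgt(p_0)$ be any
$k$-witness for $(B,Y)$. For each $i<k$ choose $t_i$ such that
$N_{t_i},N_{t_i+1}\in I^Y_{m+i}$. Then
\[\hgt(p_0)\leq N_{t_0}<N_{t_0+1}<N_{t_1}<N_{t_1+1}<\ldots<
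N_{t_{k-1}}<N_{t_{k-1}+1}.\]
So we may apply \ref{step} $k$ times, to $N=N_{t_0},\ldots,N_{t_{k-1}}$ in
turn. We obtain $p_0\leq p_1\leq\ldots\leq p_k$ such that, for $i<k$,
\[\hgt(p_{i+1})\leq N_{t_i+1},\qquad\rk(p_{i+1})\leq i+1,\qquad
p_{i+1}\forces|\dot A\cap[N_{t_i},N_{t_i+1})|\geq2.\]
Since $[N_{t_i},N_{t_i+1})\subseteq I^Y_{m+i}$, the condition $p_k$ forces that
$m$ is a $k$-witness for $(\dot A,Y)$. Conditions of rank $0$ are dense and
$m$ can be taken arbitrarily large, so $\forces(\dot A,Y)\in S_k$.
\medskip

Claims \ref{fails} and \ref{good} together prove the theorem.\QED

\noindent\textsc{Remark:}\quad The Main Claim of \cite{RoSh} establishes a
stronger property, called $(S^*_k)$ there, for the creature forcing. Our
$\q_k$ has it too, and no condition needs to be extended. Indeed, let
$\mathcal N$ be a countable elementary submodel of $\mathcal H(\chi)$, with
$\chi$ large, and suppose that $Y$ $S_k$-localizes all members of
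$\iso\cap\mathcal N$. By the ccc every condition is
$(\mathcal N,\q_k)$-generic. For a name $\dot A\in\mathcal N$ the set $B$ of
\ref{good} can be found in $\mathcal N$. So every condition forces that $Y$
$S_k$-localizes all members of $\iso\cap\mathcal N[\dot G]$.

\section{The cardinal coefficients $\dd(S_k)$}

In this section we iterate $\q_k$ in order to separate the cardinals
\[\dd(S_k)=\min\{|D|:D\subseteq\iso\ \&\
(\forall X\in\iso)(\exists Y\in D)((X,Y)\in S_k)\}.\]
The next proposition is an instance of the preservation scheme of Judah and
Shelah \cite{JuSh} and Brendle \cite{Br91} (see \cite[\S3.1]{Me}). We include
the standard argument for completeness.

\begin{proposition}
\label{iter}
Let $\langle\p_\beta,\dot\q_\beta:\beta<\alpha\rangle$ be a finite support
iteration in which each iterand is forced to be ccc and $S_k$-good. Then its
limit $\p_\alpha$ is $S_k$-good.
\end{proposition}

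\Proof We use induction on $\alpha$, the case $\alpha=0$ being trivial. Let
$\dot A$ be a $\p_\alpha$-name for an infinite subset of $\omega$.

If $\alpha=\beta+1$, then the goodness of the last iterand provides a set for
$\dot A$ in $\V[G_\beta]$. Applying the inductive hypothesis to a
$\p_\beta$-name for that set, we get the required $B$. If
$\mathrm{cf}(\alpha)>\omega$, then by the ccc $\dot A$ is equivalent to a
$\p_\beta$-name for some $\beta<\alpha$, and the inductive hypothesis applies
directly.

Suppose that $\langle\alpha_n:n\in\omega\rangle$ is strictly increasing and
cofinal in $\alpha$. In $\V[G_{\alpha_n}]$ choose an increasing sequence of
conditions in $\p_\alpha/G_{\alpha_n}$ which decide longer and longer initial
segments of the enumeration of $\dot A$. These decisions determine an infinite
set $A_n$. Let $B_n\in\V$ be given by the inductive hypothesis for a
$\p_{\alpha_n}$-name of $A_n$. In $\V$, choose $B\in\iso$ such that
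$|I^B_t\cap B_n|\geq2$ whenever $n\leq t$.

Assume $(B,Y)\in S_k$. A $Y$-interval which contains two points of $B$
includes a $B$-interval, and therefore $(B_n,Y)\in S_k$ for all $n$. Let
$p\in\p_\alpha$ and $m_0\in\omega$. Take $n$ with $p\in\p_{\alpha_n}$ and a
generic filter $G_{\alpha_n}$ containing $p$. By the choice of $B_n$ there is
a $k$-witness $m\geq m_0$ for $(A_n,Y)$. This fact depends on finitely many
elements of $A_n$, so some condition in $\p_\alpha/G_{\alpha_n}$ forces that
$m$ is a $k$-witness for $(\dot A,Y)$. Thus no $p$ can force a bound $m_0$ on
the $k$-witnesses for $(\dot A,Y)$, that is, $\forces(\dot A,Y)\in S_k$.\QED

\begin{corollary}[{cf.\ \cite[Corollary 3.5]{RoSh}}]
Assume CH, let $k>0$ and let $\kappa>\aleph_1$ be regular. The finite support
iteration of $\q_k$ of length $\kappa$ forces
\[\dd(S_k)=\aleph_1<\kappa\leq\dd(S_{k+1}).\]
\end{corollary}

\Proof The iteration is ccc, and by \ref{main} and \ref{iter} it is
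$S_k$-good. So the $\aleph_1$ sets in $\iso\cap\V$ show that
$\dd(S_k)\leq\aleph_1$. Countably many sets $Y_n$ never suffice: if
$(\mu_X(t),\mu_X(t+1)]$ meets $Y_n$ for all $n\leq t$, then no $Y_n$
$S_k$-localizes $X$.

Any fewer than $\kappa$ members of $\iso$ lie in $\V[G_\beta]$ for a single
$\beta<\kappa$. By \ref{fails}, none of them $S_{k+1}$-localizes the generic
set added by the next iterand. Hence $\dd(S_{k+1})\geq\kappa$.\QED

Each of these models separates one pair of coefficients. The following
question is not settled here.

\begin{problem}[Ros{\l}anowski and Shelah, {\cite[Problem 3.6(1)]{RoSh}}]
Can the cardinals $\dd(S_k)$, $k>0$, be pairwise distinct in a single model?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba} T.~Bartoszy\'nski, \emph{Additivity of measure implies additivity
of category}, Trans. Amer. Math. Soc. 281 (1984), 209--213.

\bibitem{BsSh} A.~Blass and S.~Shelah, \emph{There may be simple
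$P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may
be downward directed}, Ann. Pure Appl. Logic 33 (1987), 213--243.

\bibitem{Br91} J.~Brendle, \emph{Larger cardinals in Cicho\'n's diagram},
J. Symbolic Logic 56 (1991), 795--810.

\bibitem{Br03} J.~Brendle, \emph{Evasion and prediction III: constant
prediction and dominating reals}, Forum Math. 15 (2003), 561--577.

\bibitem{BrJu} J.~Brendle and H.~Judah, \emph{Perfect sets of random reals},
Israel J. Math. 83 (1993), 153--176.

\bibitem{CaMa} M.~A.~Cardona and A.~Marton, \emph{Revisiting $\bb$ and $\dd$
through interval structures}, arXiv:2605.21215.

\bibitem{HMR} M.~Hru\v{s}\'ak, C.~Mart\'{\i}nez-Ranero and
U.~A.~Ramos-Garc\'{\i}a, \emph{Hereditary interval algebras and cardinal
characteristics of the continuum}, arXiv:1905.13398.

\bibitem{JuSh} H.~Judah and S.~Shelah, \emph{The Kunen--Miller chart (Lebesgue
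measure, the Baire property, Laver reals and preservation theorems for
forcing)}, J. Symbolic Logic 55 (1990), 909--927.

\bibitem{Me} D.~A.~Mej\'{\i}a, \emph{Matrix iterations with vertical support
restrictions}, Proceedings of the 14th and 15th Asian Logic Conferences, World
Scientific, 2019, 213--248; arXiv:1803.05102.

\bibitem{Mi} A.~W.~Miller, \emph{Some properties of measure and category},
Trans. Amer. Math. Soc. 266 (1981), 93--114.

\bibitem{RoSh} A.~Ros{\l}anowski and S.~Shelah, \emph{Localizations of infinite
subsets of $\omega$}, Arch. Math. Logic 35 (1996), 315--339;
arXiv:math/9506222. Numbering follows the arXiv version.

\bibitem{Sh84} S.~Shelah, \emph{On cardinal invariants of the continuum},
Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984, 183--207.

\bibitem{Sh98} S.~Shelah, \emph{Proper and Improper Forcing}, 2nd ed.,
Springer, 1998.

\end{thebibliography}

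\end{document}
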